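\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\dv{\operatorname{div}}
\newcommand\dist{\operatorname{dist}}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\gl{\lambda}
\newcommand\gs{\sigma}
\newcommand\dcut{d_\square}
\newcommand\dlt{\delta_\square}
\newcommand\bPsi{\overline\Psi}
\newcommand\sm{\setminus}

\begin{document}
\title[Comparability graphs and rainbow triangles]
{Comparability graphs of poset limits and the rainbow triangle removal lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Gallai's theorems on comparability graphs and on rainbow
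triangles are stable, and we find the optimal exponent in both. Two posets
whose comparability graphs have cut distance $\eps$ are within
$\eps^{1/2-o(1)}$ of two posets with the same comparability graph. A
$3$-colouring of $K_n$ that is $\eps$-far from having no rainbow triangle has
at least $\eps^{2+o(1)}n^3$ rainbow triangles. As consequences, we determine
when two poset limits have the same comparability graph limit, and we obtain
a conjecture of Janson on unit interval graph limits.
\end{abstract}

\maketitle

\section{Introduction and main results}

Limits of finite posets were introduced by Brightwell and Georgiou \cite{BG}
and Janson \cite{J1}, in parallel with the limits of dense graphs
\cite{LSz,BCLSV}. The two theories are linked by the map $\Psi$ taking a poset
to its comparability graph. Janson \cite{J2} extended $\Psi$ to limits, and
asked, for interval orders and semiorders, to what extent a poset limit can be
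recovered from its image. We study this question for arbitrary posets, and
quantitatively.

For finite posets, the answer goes back to Gallai \cite{Gallai}: two posets
have the same comparability graph exactly when one is obtained from the other
by successively reversing the order inside modules \cite{DPW,Kelly}. Limit
theory needs a version that tolerates errors. We show in Theorem~\ref{Tposet}
that if $\Psi(P)$ and $\Psi(Q)$ have cut distance at most $\eps$, then $P$ and
$Q$ are within cut distance
\[
O\bigl(\eps^{1/2}\log^4(e/\eps)\bigr)
\]
of posets $P'$ and $Q'$ with $\Psi(P')=\Psi(Q')$. The exponent $1/2$ is best
possible. It follows that two poset limits have the same image if and only if
they are limits of pairs of finite posets with equal comparability graphs
(Theorem~\ref{Tlim}). We deduce a condition under which a poset limit is
determined by its image up to reflection (Theorem~\ref{Tunique}); a special
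case is \cite[Conjecture 6.5]{J2}.

Behind Gallai's result is his structure theorem for edge colourings of
complete graphs without rainbow triangles \cite{Gallai,GyS}. Gishboliner
\cite{Gish} proved that the rainbow triangle has a removal lemma with
polynomial bounds. He also showed that, with three or more colours, it is the
only coloured complete graph on at least three vertices that has one; see also
\cite{AF} for cographs and \cite{GSh} for a survey. We determine the exponent.
By Corollary~\ref{Crainbow}, if $\eps n^2$ edges of a $3$-coloured $K_n$ must
be recoloured to destroy all rainbow triangles, then there are at least
\[
c\,\eps^2n^3/\log^6(e/\eps)
\]
rainbow triangles, where $c>0$ is absolute. By Example~\ref{Esharp}, there may
be only $O(\eps^2n^3)$.

Both bounds come from Theorem~\ref{Tmain}, which is proved in Sections
\ref{Sflow}--\ref{Srainbow}. The proof finds approximate modules as level sets
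of solutions to nonlinear flow equations. It borrows region growing from
Leighton and Rao \cite{LR}, total variation minimization from Rudin, Osher and
Fatemi \cite{ROF}, and the digraph attached to a pivot from the modular
decomposition algorithm of \cite{EGMS}. These are tied to the number of
rainbow triangles by Lemma~\ref{Lcomp}, a discrete relative of Kruzhkov's
doubling of variables \cite{Kr}. Posets are treated in Section~\ref{Sposet}
and their limits in Section~\ref{Slim}.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and put
$\gl(x):=\log(e/x)$ for $0<x\le1$.

To treat colourings and pairs of posets together, fix a set of \emph{labels}
with an involution $*$. Each label has a \emph{colour} in $\{1,2,3\}$, which is
preserved by $*$, and all three colours occur. A \emph{labelling} of a finite
set $V$ assigns a label $\ell(x,y)$ to each ordered pair of distinct points,
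with $\ell(y,x)=\ell(x,y)^*$. We let $c(x,y)$ be the colour of $\ell(x,y)$,
call $xy$ an \emph{$i$-edge} if $c(x,y)=i$, and put
$N_i(x):=\{y:c(x,y)=i\}$. The number of unordered pairs on which two
labellings differ is $\dist(\ell,\ell')$.

Three distinct points form a \emph{conflict} with \emph{base} $xx'$ and
\emph{apex} $y$ if
\[
c(x,y)\ne c(x,x'),\qquad c(x',y)\ne c(x,x'),\qquad \ell(x,y)\ne\ell(x',y).
\]
It is an \emph{$i$-conflict} if $c(x,x')=i$. A triple is \emph{bad} if it is a
conflict for some choice of apex. Rainbow triangles are bad, and when the
labels are just the three colours there are no other bad triples. Let $T(X)$
be the number of bad triples in $X$, and let $b(x)$ and $b(x,y)$ be the
numbers of bad triples containing the indicated points.

A set $M\subseteq V$ is a \emph{module} if $\ell(x,y)=\ell(x',y)$ whenever
$x,x'\in M$ and $y\notin M$. Modules of a poset are defined in the same way,
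using the relations $<$, $>$ and incomparability. A labelling is
\emph{decomposable} if $|V|=1$, or if $V$ has a partition into at least two
modules, each of them decomposable, such that some colour does not occur
between different parts. Iterating gives a \emph{decomposition tree}, whose
nodes are modules. A decomposable labelling has no rainbow triangle, and its
restrictions are decomposable.

\section{Flows and potentials}\label{Sflow}

A \emph{flow} on a finite graph $H$ is an antisymmetric function $\gs(x,w)$
that vanishes on non-edges. Put $\dv\gs(x):=\sum_w\gs(x,w)$. Let $u$ be a real
function on the vertices, and let $h\ge0$ be weakly increasing on the range of
$u$. We say that $\gs$ is \emph{adapted} to $u$, with \emph{capacity} $h$, if
every edge $xw$ with $u(x)\ge u(w)$ satisfies
\[
|\gs(x,w)|\le h(u(x)),\qquad\text{and}\qquad
\gs(x,w)=h(u(x))\ \text{ if }u(x)>u(w).
\]
We will use the capacities $h(t)=t$ and $h(t)=1$.

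Let $\Omega$ be a set of ordered pairs of distinct non-adjacent vertices, and
let $\Omega^+:=\{(x,y)\in\Omega:u(x)>u(y)\}$. An \emph{exit} is a triple
$(x,y,w)$ with $(x,y)\in\Omega^+$, of one of the following two kinds.
\begin{enumerate}
\item $w$ is adjacent to $x$ but not to $y$, $u(w)>u(y)$, and
$(w,y)\notin\Omega$. The weight of the exit is $|\gs(x,w)|$.
\item $w$ is adjacent to $y$ but not to $x$, $u(w)<u(x)$, and
$(x,w)\notin\Omega$. The weight of the exit is $|\gs(y,w)|$.
\end{enumerate}
The point of the next lemma is that common neighbours of $x$ and $y$ cost
nothing.

\begin{lemma}\label{Lcomp}
If $\gs$ is adapted to $u$, then
$\sum_{(x,y)\in\Omega^+}\bigl(\dv\gs(y)-\dv\gs(x)\bigr)$ is at most the total
weight of the exits.
\end{lemma}

\begin{proof}
Let $(x,y)\in\Omega^+$ and let $w$ be a common neighbour. If $u(w)<u(x)$, then
$\gs(x,w)=h(u(x))\ge\gs(y,w)$. Otherwise $u(w)>u(y)$, and
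$\gs(y,w)=-h(u(w))\le\gs(x,w)$. So $w$ contributes at most $0$ to
$\dv\gs(y)-\dv\gs(x)$.

A vertex $w$ adjacent only to $x$ contributes $\gs(w,x)$. If $u(w)\le u(y)$,
this is at most $0$. If $(w,y)\in\Omega^+$, it cancels the contribution
$\gs(x,w)$ of $x$ to the pair $(w,y)$. In the remaining case $(x,y,w)$ is an
exit. Likewise, a vertex $w$ adjacent only to $y$ contributes $\gs(y,w)$. This
is at most $0$ if $u(w)\ge u(x)$, it cancels if $(x,w)\in\Omega^+$, and
otherwise $(x,y,w)$ is an exit.
\end{proof}

\section{One colour}\label{Sone}

If there are no bad triples, then the connected components of each colour are
modules. We prove an approximate version of this. Fix a colour $i$. In this
section, edges, neighbours, components and conflicts all refer to the colour
$i$. Let $T_z$ be the number of conflicts containing $z$, and $T[X]$ the number
of conflicts meeting $X$. We first grow one approximate module around a point.

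\begin{lemma}\label{Lball}
Let $|V|\le n$, and let $V$ be partitioned into modules, called classes, that
contain no edges. Let $z\in V$, let $F\subseteq N_i(z)$ be a union of classes,
and suppose that each point of $K:=\{z\}\cup(N_i(z)\sm F)$ is a class. Suppose
also that each edge $zx$ with $x\in K$ is the base of at most $\rho$ conflicts.

For every $D>0$ there is a random union of classes $X$, contained in the
component of $z$, with $K\subseteq X\subseteq V\sm F$ and the following
properties.
\begin{enumerate}
\item[(i)] The expected number of $(x,y)\in X\times(V\sm X)$ with
$\ell(x,y)\ne\ell(z,y)$ is
\[
\lesssim\Bigl(|F|+D\log\frac n{|K|}+\rho+\frac{T_z}D\Bigr)\E|X|
+\frac{\E T[X]}D .
\]
\item[(ii)] If $P\cap K=\emptyset$, then $D\E|X\cap P|$ is at most the expected
number of edges between $X\sm P$ and $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the graph of edges in $V\sm F$. We construct $u:V\sm F\to[0,1]$,
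constant on classes and equal to $1$ on $K$, and a flow $\gs$ adapted to $u$
with capacity $h(t)=t$, such that
\begin{equation}\label{ball}
\dv\gs+Du=a,\qquad a\ge0\text{ on }K,\qquad a=0\text{ outside }K.
\end{equation}
For $\eta>0$, let $\beta(p,q)$ be $(p-q)/\eta$ truncated to
$[-\max(p,q),\max(p,q)]$. Given $u$, put $\gs(x,w):=\beta(u(x),u(w))$ on edges
and $a:=\dv\gs+Du$. Replace $u(x)$, for $x\notin K$, by $u(x)-a(x)$ truncated
to $[0,1]$. This is a continuous map of the compact convex set of functions
$u$ under consideration to itself, so it has a fixed point. Since $a(x)\le0$
when $u(x)=0$ and $a(x)>0$ when $u(x)=1$, the fixed point satisfies
\eqref{ball}. A subsequential limit as $\eta\to0$ gives the required pair
$(u,\gs)$.

By \eqref{ball}, a zero of $u$ has no neighbour where $u>0$. So $u>0$ on the
component of $z$ in $H$. Summing \eqref{ball} over any other component shows
that $u=0$ there. Let $X:=\{u\ge t\}$, with $t$ uniform on $(0,1]$, and put
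$M:=\E|X|=\sum u\ge|K|$. Then $\sum a=DM$. Summing \eqref{ball} over $P\sm F$
and using $\gs(w,x)\le u(w)$ gives (ii).

In (i), the pairs with $y\in F$ contribute at most $|F|M$. The edges of $H$
contribute at most $\sum_{xy\in H}|u(x)-u(y)|$. Since $p-q\le p\log(p/q)$, this
is at most the following sum over the component of $z$:
\[
\sum_{xy\in H}\gs(x,y)\log\frac{u(x)}{u(y)}
=\sum_x\dv\gs(x)\log u(x)=D\sum_xu(x)\log\frac1{u(x)}\le DM\log\frac nM .
\]
The last step is Jensen's inequality. The remaining pairs lie in the set
$\Omega$ of non-adjacent pairs $(x,y)$ of $H$ with $y\notin K$ and
$\ell(x,y)\ne\ell(z,y)$. They contribute
\[
\sum_{\Omega^+}\bigl(u(x)-u(y)\bigr)
=\frac1D\sum_{\Omega^+}a(x)
+\frac1D\sum_{\Omega^+}\bigl(\dv\gs(y)-\dv\gs(x)\bigr).
\]
If $(x,y)\in\Omega$ and $x\in K$, then $zx$ is the base of a conflict with apex
$y$. So the first term is at most $\rho M$. To the second we apply
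Lemma~\ref{Lcomp}.

An exit $(x,y,w)$ of the first kind is a conflict, since
$\ell(w,y)=\ell(z,y)\ne\ell(x,y)$. For an exit of the second kind, $u(w)<1$, so
$w\notin K$ and $\ell(x,w)=\ell(z,w)$. Thus $yw$ is the base of a conflict with
apex $x$ or with apex $z$. The weight of an exit is at most the probability
that $\{x,y,w\}$ meets $X$. Hence the exits that are themselves conflicts have
total weight $\lesssim\E T[X]$. For the others there are at most $2T_z$ choices
of $(y,w)$. For each choice the total weight is at most $M$, because an exit
$(x,y,w)$ of the second kind has weight at most $u(x)$. This proves (i).
\end{proof}

\begin{lemma}\label{Lone}
Let $\ell$ be a labelling of at most $n$ points with at most $T$ conflicts of
colour $i$, and let $0<\psi\le1$. There are a labelling $\ell'$ and a partition
into modules of $\ell'$, with no $i$-edge of $\ell'$ between different parts,
such that each part lies in a component of colour $i$ of $\ell$, and
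\[
\dist(\ell,\ell')\lesssim\psi\gl(\psi)^2n^2+\frac T{\psi n}.
\]
\end{lemma}

\begin{proof}
We modify the labelling in steps, keeping a partition into classes as in
Lemma~\ref{Lball}. Points are \emph{active} or \emph{passive}, and each active
point is a class. At first all points are active. In a step we choose an active
point $z$ and a set $F\subseteq N_i(z)$ containing all its passive neighbours,
and draw $X$ from Lemma~\ref{Lball}. We put $\ell(x,y):=\ell(z,y)$ for
$x\in X$, $y\notin X$, and call the number of these changes the \emph{cost}. We
then remove the colour $i$ inside $X$, and make $X$ one class of passive points.
The classes remain modules, and no step joins two components.

Let $B$ be the number of edges between active and passive points. Give a
conflict with $j$ passive points the weight $\theta^j$, where $\theta:=1/2500$.
Let $\Theta$ be the total weight, and $\Theta_z$ the weight of the conflicts
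containing $z$. After a step, a conflict meeting $X$ has only one point in $X$,
and is a copy of an earlier conflict containing $z$. So a step increases
$\Theta$ by at most $\theta|X|\Theta_z$.

The steps are grouped into phases $k=0,1,\dots$, with parameters
\[
s:=2^{-k}n,\qquad D:=300\cdot2^k\psi n,\qquad \delta:=2^{3k/4}\psi n .
\]
At the start of phase $k$ there will be at most $s$ active points, and
\begin{equation}\label{inv}
\Theta\le\Theta^{(k)}:=2^{k/4}T,\qquad
B\le32\psi n^2\sum_{j<k}2^{-j/4}.
\end{equation}
The last bound is always less than $300\psi n^2=Ds$. Let $A$ be the sum of
$|X|$ over the steps made so far in the phase. We continue as long as
$A\le16s$ and more than $s/2$ points are active.

In each step, choose an active $z$ with $\Theta_z\le24\Theta^{(k)}/s$ and at
most $4D$ passive neighbours. Let $F$ consist of these neighbours, and of the
active neighbours $x$ for which $zx$ is the base of more than
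$\rho:=T_z/\delta$ conflicts. If this leaves $|K|<\delta$, take $F:=N_i(z)$
instead; then $X=\{z\}$ and the cost is $0$. In both cases $F$ has at most
$2\delta$ active points. Hence, while $A\le16s$, the increase of $\Theta$ in
the phase is at most $384\theta\Theta^{(k)}\le(2^{1/4}-1)\Theta^{(k)}$, and that
of $B$ is at most $32\delta s$. Thus \eqref{inv} holds with $k+1$ in place of
$k$. In particular $\Theta\le2\Theta^{(k)}$ and $B\le Ds$, so each of the two
conditions on $z$ holds for more than half of the active points, and a suitable
$z$ exists.

A step removes from the count $B$ all edges from the active points of $X$ to
passive points, and adds at most $2\delta|X|$ edges. By Lemma~\ref{Lball}(ii),
the final value of $A$ therefore satisfies
\[
\E A\le s+(Ds+2\delta\E A)/D ,
\]
so $\E A\le4s$. Further, $T_z\lesssim\Theta^{(k)}/s$. The sum of $T[X]$ over
the phase is at most the initial number of conflicts plus the number of copies
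made, and so has expectation $\lesssim\Theta^{(k)}$. By Lemma~\ref{Lball}(i),
the expected cost of the phase is
\[
\lesssim sD\gl(\psi)+\Theta^{(k)}/\delta
\lesssim\psi\gl(\psi)n^2+2^{-k/2}T/(\psi n).
\]
By Markov's inequality, we can fix an outcome with $A\le16s$ and at most four
times the expected cost. At most $s/2$ points are then active, and the next
phase can begin.

After $O(\gl(\psi))$ phases, at most $\psi n$ points are active, and we stop.
An edge with a passive end joined $X$ to $F$ after the last step in which $X$
contained one of its ends. Since $\sum|X||F|\lesssim sD$ in each phase, only
$O(\psi\gl(\psi)n^2)$ edges remain. For each pair of classes joined by edges,
replace the label between them by one of another colour. Finally, restore the
original labels inside the classes.
\end{proof}

\section{Modules containing a given point}\label{Schain}

A decomposition tree may be very deep, so we cannot afford to use
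Lemma~\ref{Lone} once for each level. Instead we treat a whole branch at once.

In this section $v$ is a point that lies in no bad triple. The \emph{type} of
$x\ne v$ is $c(v,x)$. For distinct $x,y\ne v$, draw an \emph{arc} $x\to y$ if
$\ell(x,y)\ne\ell(v,y)$. Thus $S\cup\{v\}$ is a module exactly when no arc
leaves $S$. An arc $x\to y$ is \emph{$k$-free} if none of $c(v,x)$, $c(v,y)$,
$c(x,y)$ equals $k$. We use three facts.
\begin{enumerate}
\item[(A1)] If $x$ and $y$ have different types, then $c(x,y)$ is one of these
types, and $x\to y$ if and only if $c(x,y)=c(v,x)$. In particular there is
exactly one arc between them.
\item[(A2)] If $c(x,y)$ differs from the types of $x$ and $y$, then
$\ell(v,x)=\ell(v,y)$, $x\to y$ and $y\to x$.
\item[(A3)] If $z$ has type $k$, the arc $x\to y$ is $k$-free, $\{x,y,z\}$ is
not bad, and $z\to x$, then $z\to y$.
\end{enumerate}
The first two hold because $\{v,x,y\}$ is not bad. If (A3) failed, then (A1)
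would give $c(z,x)=k\ne c(z,y)$, whence $\ell(x,y)=\ell(z,y)=\ell(v,y)$,
contrary to $x\to y$.

For $L\subseteq V\sm\{v\}$, let $L_k$ be the set of its points of type $k$. In
the next two lemmas, only arcs and triples inside $L$ are counted.

\begin{lemma}\label{Lsmooth}
Let $|L|\le N$, $T(L)\le d^2N$ and $t\ge d>0$. Let $Z\subseteq L_3$ and
$S_0\subseteq L_1\cup L_2$. Suppose that $\kappa$ of the arcs leaving
$S_0\cup Z$ are not $3$-free, and that $\kappa_j$ of these have an end in
$L_j$. Then there are $S^-\subseteq S^+\subseteq L_1\cup L_2$ such that
$O(\kappa+tN)$ arcs leave each of $S^-\cup Z$ and $S^+\cup Z$, and
\[
|(S^-\sm S_0)\cap L_j|+|(S_0\sm S^+)\cap L_j|\le\kappa_j/t,\qquad j=1,2 .
\]
\end{lemma}

\begin{proof}
Let $H$ be the graph of $3$-edges in $L_1\cup L_2$. By (A1), it has no edge
between $L_1$ and $L_2$. For $w\in L_1\cup L_2$, put
\[
g(w):=|\{z\in Z:z\to w\}|-|\{z\in L_3\sm Z:w\to z\}|.
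\]
By (A1), $g(w)=|\{z\in L_3:z\to w\}|-|L_3\sm Z|$. Let $u$ minimize the convex
function
\[
\sum_{xy\in H}|u(x)-u(y)|+\frac12\sum_w\bigl(u(w)-g(w)\bigr)^2 .
\]
The subgradient condition for a minimum says that $u+\dv\gs=g$ for a flow $\gs$
adapted to $u$ with capacity $1$.

For $S\subseteq L_1\cup L_2$, define $\kappa_j(S)$ as $\kappa_j$, with $S$ in
place of $S_0$. By (A2), for $j=1,2$ and a constant $C_j$,
\[
\kappa_j(S)=C_j+e_H(S\cap L_j,L_j\sm S)-\sum_{S\cap L_j}g
\ \ge\ C_j-\sum_{S\cap L_j}u ,
\]
where $e_H$ counts the edges between two sets. Equality holds when
$S=\{u>a\}$. With $S^*:=\{u>0\}$, it follows that
\[
\kappa_j(S^*)+\sum_{(S_0\triangle S^*)\cap L_j}|u|\le\kappa_j,\qquad
\kappa_j(\{u>a\})\le\kappa_j(S^*)+|a|N .
\]
Take $S^-:=\{u>a\}$ and $S^+:=\{u>-a\}$ with $a\in[t,2t]$. Then everything is
proved except the bound on the $3$-free arcs that leave these sets.

Apply Lemma~\ref{Lcomp} to the set $\Omega$ of $3$-free arcs. For an exit of
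the first kind, $\ell(w,y)=\ell(v,y)\ne\ell(x,y)$. For one of the second kind,
$\ell(x,w)=\ell(v,w)=\ell(v,y)\ne\ell(x,y)$ by (A2). So every exit is a bad
triple. Moreover, $g(x)-g(y)\le b(x,y)$ for $(x,y)\in\Omega$, by (A3). Hence
\[
\sum_{\Omega^+}\bigl(u(x)-u(y)\bigr)
=\sum_{\Omega^+}\bigl(g(x)-g(y)+\dv\gs(y)-\dv\gs(x)\bigr)\lesssim T(L).
\]
If $a$ is uniform on $[t,2t]$, the expected number of $3$-free arcs leaving
$S^-$ or $S^+$ is thus $\lesssim T(L)/t\le tN$.
\end{proof}

Given an ordered partition, we call an arc \emph{forward} if it goes from an
earlier part to a later one.

\begin{lemma}\label{Lsplit}
If $|L|=N$ and $T(L)\le d^2N$, where $d>0$, then $L$ has an ordered partition
with $O(dN)$ forward arcs, in which every part misses a type or has at most
$0.99N$ points.
\end{lemma}

\begin{proof}
We may assume $d\le N$, since otherwise we partition by types, and also
$|L_1|\ge N/3$. We may at any time \emph{set aside} $O(d)$ points of one type as
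a separate part, since they lie on $O(dN)$ arcs.

For $w\in L_2\cup L_3$, let $U(w):=\{x\in L_1:w\to x\}$ and $r(w):=|U(w)|$. By
(A1) and (A3),
\begin{equation}\label{nest}
|U(w')\sm U(w)|\le b(w,w')\qquad\text{for every $1$-free arc }w\to w'.
\end{equation}
Averaging gives a threshold $r_0$ between $0.4|L_1|$ and $0.6|L_1|$ such that
$O(T(L)/N)=O(d^2)$ of the $1$-free arcs leave $\{r<r_0\}$. Write this set as
$Y\cup Z$, with $Y\subseteq L_2$ and $Z\subseteq L_3$.

Take a maximum family of arc-disjoint paths of $3$-free arcs from $Y$ to
$L_2\sm Y$, and a maximum family of arc-disjoint paths of $2$-free arcs from $Z$
to $L_3\sm Z$. Let their sizes be $f_2$ and $f_3$. Consider a path from $y$ to
$y'$ in the first family and one from $z$ to $z'$ in the second. At least one
of the following holds:
\begin{itemize}
\item $z\to y'$ or $y\to z'$;
\item $y'$ or $z'$ forms a bad triple with an arc of the other path.
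\end{itemize}
Indeed, otherwise $y'\to z$ and $z'\to y$, so (A3) gives both $y'\to z'$ and
$z'\to y'$, contrary to (A1). The arcs in the first alternative are $1$-free
and leave $Y\cup Z$, and each point starts or ends at most $N$ paths. Thus
\[
f_2f_3\lesssim d^2N^2+T(L)N\lesssim d^2N^2 .
\]
By symmetry we may assume $f_3\lesssim dN$. By Menger's theorem, there is
$X\subseteq L_1$ such that only $f_3$ of the $2$-free arcs leave $X\cup Z$.

Apply Lemma~\ref{Lsmooth} with $S_0:=X\cup Y$ and $t:=d$. An arc that is not
$3$-free is $1$-free or $2$-free, and it is $1$-free if it has an end in $L_2$.
So $\kappa\lesssim dN$ and $\kappa_2\lesssim d^2$. We obtain the ordered
partition
\[
L^-:=S^-\cup Z,\qquad S^+\sm S^-,\qquad L^+:=L\sm(S^+\cup Z),
\]
with $O(dN)$ forward arcs. The middle part misses type $3$. So we are done,
unless $L^-$ or $L^+$ has more than $0.99N$ points.

Suppose that $L^-$ does. After setting aside the $O(d)$ points of
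$(S^-\sm S_0)\cap L_2$, all its points of types $2$ and $3$ have
$r\le0.6|L_1|$. If one of these types has fewer than $d$ points, we set it
aside and are done. Otherwise, list these points by decreasing $r$, and take
the shortest initial segment with at least $d$ points of one type. The rest of
the argument is symmetric in $2$ and $3$, so let this type be $2$. Set aside the
points of type $3$ in the segment, and let $L'$ be what remains of $L^-$. Choose
a point $y$ of type $2$ in the segment with $b(y)\le3T(L)/d\le3dN$.

Every $z\in L'_3$ has $r(z)\le r(y)$, so $|U(z)\sm U(y)|\le|U(y)\sm U(z)|$. One
of these two numbers is at most $b(y,z)$ by \eqref{nest}, and hence the first
is. By (A3), each $3$-edge from $U(y)$ to $L_1\sm U(y)$ forms a bad triple with
$y$. So Lemma~\ref{Lsmooth} applies to $L'$ with
\[
Z:=L'_3,\qquad S_0:=L'_2\cup(U(y)\cap L'),\qquad \kappa\lesssim b(y)\lesssim dN .
\]
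Let $t$ be a large constant times $d$, so that $|S^-\sm S_0|\le0.01N$. Since
$|L_1\sm U(y)|\ge0.13N$, the new set $S^-\cup Z$ has at most $0.99N$ points. Its
complement in $L'$ misses type $3$, and we split $L'$ into these two sets.

If $L^+$ is the large part, we argue in the same way with $r\ge0.4|L_1|$,
listing the points by increasing $r$. Now $|U(y)\sm U(z)|\le b(y,z)$, and we
take $Z:=\emptyset$ and $S_0:=U(y)\cap L'$. The new set $S^+$ misses type $3$,
and its complement in $L'$ contains at most $0.01N$ of the at least $0.13N$
points of $U(y)$.
\end{proof}

\begin{corollary}\label{Cchain}
If $|V|=n$ and $T(V)\le\gf^2n^3$, where $0<\gf\le1$, then $V\sm\{v\}$ has an
ordered partition with $O(\gf\gl(\gf)n^2)$ forward arcs, in which every part
misses a type.
\end{corollary}

\begin{proof}
In each round, apply Lemma~\ref{Lsplit} to every part $L$ that has all three
types, with $d:=\max\bigl(\gf|L|,(T(L)/|L|)^{1/2}\bigr)$. By the
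Cauchy--Schwarz inequality, a round creates $O(\gf n^2)$ forward arcs. After
$O(\gl(\gf))$ rounds, the parts with all three types have at most $\gf n$
points each, and we partition them by types.
\end{proof}

\section{A balanced cut}\label{Scut}

One more lemma is needed to ensure that our recursion makes progress. Put
$\gamma:=1/200$. The distinction according to dominant colours also appears in
\cite{GMS}, and the count of edges between parts is a vertex analogue of the
sampling lemma of \cite{KKT}.

\begin{lemma}\label{Lcut}
Let $|V|=n$ and $T(V)\le\gf^2n^3$, where $0<\gf\le1/100$. There is a point $v$
with $b(v)\lesssim\gf^2n^2$ such that, if $|N_a(v)|>(1-\gamma)n$ for a colour
$a$, then $N_a(v)$ splits into two sets of at least $n/10$ points, with
$O(\gf n^2)$ edges of some colour $i$ between them.
\end{lemma}

\begin{proof}
Call $a$ \emph{dominant} at $v$ if $|N_a(v)|>(1-\gamma)n$. If at least
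$\gamma n$ points have no dominant colour, choose $v$ among them by averaging.
Otherwise, let $a$ be dominant at $p_an$ points, with $p_1$ largest. Counting
pairs gives $p_1p_a\le\gamma(p_1+p_a)$ for $a\ne1$. So $p_a\le2\gamma$ and
$p_1\ge1-5\gamma$. Hence three independent uniform points $x_1,x_2,x_3$ form a
triangle of colour $1$ with probability at least $1-18\gamma=0.91$.

Let $R_2$ and $R_3$ each consist of $m:=\lfloor1/(100\gf)\rfloor$ further
independent uniform points. For $v\in V$ and $\{i,j\}=\{2,3\}$, let $G_i(v)$ be
the graph on $N_1(v)$ of those $i$-edges that form no bad triple with a point of
$R_j$. Fix a linear order of $V$. Let $p(x)$ be the least point reachable from
$x$ by a path in $G_i(v)$ whose points, other than $x$, lie in $R_i$. The level
sets of $p$ form a partition $\pi_i(v)$ of $N_1(v)$.

The expected number of $i$-edges between different parts is $O(\gf n^2)$.
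Indeed, the expected number of $i$-edges in $N_1(v)$ omitted from $G_i(v)$ is
at most $3mT(V)/n$. For the other edges, fix $R_j$ and $y$, and let $x$ be
uniform. Suppose that $xy\in G_i(v)$ and $p(x)<p(y)$. Adding $x$ to $R_i$ then
decreases $p(y)$. So $x\notin R_i$, and $x$ is the second point of every
shortest admissible path from $y$ to the new $p(y)$. At most one of the $m+1$
exchangeable points can have this property. Thus the event has probability at
most $1/(m+1)$, as required.

With probability at least $0.9$, the triangle $x_1x_2x_3$ has colour $1$, and
$x_1$ forms no bad triple with two of the other $2m+2$ random points. We claim
that then $\pi_2(x_2)$ separates $x_1$ from $x_3$, or $\pi_3(x_3)$ separates
$x_1$ from $x_2$.

If not, there are a path from $x_1$ to $x_3$ in $G_2(x_2)$ with interior in
$R_2$, and a path from $x_1$ to $x_2$ in $G_3(x_3)$ with interior in $R_3$. Let
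$y$ and $z$ be the last points outside $N_1(x_1)$ on the first and second path;
they are interior points. No rainbow triangle on these paths contains $x_1$.
Looking at the successors of $y$ and $z$, we get $c(x_1,y)=2$ and $c(x_1,z)=3$,
and then $c(y,z)\ne1$. By symmetry, let $c(y,z)=2$. Every point $w$ after $z$ on
the second path has $c(x_1,w)=1$, so $c(y,w)\ne3$. Since $y\in R_2$ forms no
bad triple with an edge of that path, $c(y,w)=2$ for all these $w$, by
induction. Thus $c(y,x_2)=2$, contrary to $y\in N_1(x_2)$.

So for one $i\in\{2,3\}$ and uniform $v$, the expected number of ordered pairs
in $N_1(v)$ separated by $\pi_i(v)$ is at least $0.45n^2$. This number is
therefore at least $0.2n^2$ with probability at least $1/4$. By Markov's
inequality, there is such an outcome in which also $b(v)\lesssim\gf^2n^2$ and
$O(\gf n^2)$ $i$-edges join different parts. Then $|N_1(v)|\ge0.44n$, so no
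colour other than $1$ is dominant at $v$. Also, at least $n/10$ points of
$N_1(v)$ lie outside the largest part. Adding parts in order of decreasing size
until $n/10$ is reached gives the two sets.
\end{proof}

\section{Rainbow triangles}\label{Srainbow}

\begin{lemma}\label{Lround}
Let $|V|=n\ge2$ and $T(V)\le\gf^2n^3$, where $1/n\le\gf\le1$. One can partition
$V$ into blocks of at most $(1-\gamma)n$ points, and change
$O(\gf\gl(\gf)^2n^2)$ labels between blocks, so that any choice of decomposable
labellings inside the blocks gives a decomposable labelling of $V$.
\end{lemma}

\begin{proof}
We may assume that $\gf$ is below a small absolute constant; otherwise take
singleton blocks and any decomposable labelling. Take $v$ from
Lemma~\ref{Lcut}. For each bad triple $\{v,x,y\}$, put $\ell(x,y):=\ell(v,y)$,
naming $x$ and $y$ in either order. Now $v$ lies in no bad triple. We have
changed $b(v)$ labels, and still $T(V)\lesssim\gf^2n^3$.
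Corollary~\ref{Cchain} gives an ordered partition $L^1,\dots,L^r$ of
$V\sm\{v\}$.

For each colour $i$, apply Lemma~\ref{Lone} with $\psi:=\gf$ to the set of
points $x\ne v$ whose type is not $i$. This gives a labelling $\ell_i$ and a
partition of that set. By (A2), $\ell(v,\cdot)$ is constant on each component
of colour $i$ in the set, and hence on each part.

For each $j$, choose a type $i$ missing from $L^j$. Let the blocks in $L^j$ be
its intersections with the parts for the colour $i$, and use $\ell_i$ between
these blocks. Give $(x,y)$ the label $\ell(v,y)$ whenever $y\in L^j$ and $x$
lies in $M^{j-1}:=\{v\}\cup L^1\cup\dots\cup L^{j-1}$; this changes only the
forward arcs. Let $\{v\}$ be a block too. Then $M^j$ is partitioned into
modules, namely $M^{j-1}$ and the blocks in $L^j$, with no $i$-edge between
them. So we have everything required, except that one block $X$ may have more
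than $(1-\gamma)n$ points.

In that case $X\subseteq N_a(v)$ for some $a$. By Lemma~\ref{Lcut}, $X$ splits
into sets $X'$ and $X''$ of at least $0.09n$ points, with $O(\gf n^2)$ edges of
some colour $i$ between them. Add to $X$ a set of $\mu\le n$ new points that lie
on no $i$-edges, joined to $X'$ by one label and to $X''$ by another. The number
of $i$-conflicts is $\lesssim\gf^2n^3+\mu\gf n^2$. Apply Lemma~\ref{Lone} to
this labelling with $\psi:=C_1\gf$. The number of changes is
\[
\lesssim C_1\gf\gl(\gf)^2n^2+\mu n/C_1 .
\]
Choose first a large constant $C_1$, and then
$\mu:=\lceil C_2\gf\gl(\gf)^2n\rceil$ with a larger constant $C_2$, so that
there are at most $0.02\mu n$ changes. Since $\gf$ is small, $\psi\le1$ and
$\mu\le n$. The new points are singleton parts. A part with more than
$(1-\gamma)n$ points would contain at least $0.08n$ points of each of $X'$ and
$X''$, and making it a module would take at least $0.08\mu n$ changes. So there
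is no such part. We discard the new points and replace the block $X$ by its
parts, with the new labels between them.
\end{proof}

\begin{theorem}\label{Tmain}
Let $0<\gf\le1$. If a labelling $\ell$ of $n$ points has at most $\gf^2n^3$ bad
triples, then there is a decomposable labelling $\ell'$ with
\[
\dist(\ell,\ell')\lesssim\gf\log^3(e/\gf)\,n^2 .
\]
\end{theorem}

\begin{proof}
We may assume $n\ge\gf^{-2}$. Indeed, replace each point by $k$ copies, joined
to each other in colour $1$. This multiplies the number of bad triples by $k^3$.
A solution for the new labelling can then be restricted to a random choice of
one copy of each point.

Start with the single block $V$. In each round, apply Lemma~\ref{Lround} to
every block $X$ with $|X|>\gf n$, using the original labels in $X$ and the
parameter
\[
\gf_X:=\max\bigl(\gf,(T(X)/|X|^3)^{1/2}\bigr).
\]
By the Cauchy--Schwarz inequality, $\sum_X\gf_X|X|^2\le2\gf n^2$. So a round
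changes $O(\gf\gl(\gf)^2n^2)$ labels. After $O(\gl(\gf))$ rounds, all blocks
have at most $\gf n$ points. We give them arbitrary decomposable labellings,
which changes at most $\gf n^2$ more labels.
\end{proof}

Taking the labels to be the three colours gives the removal lemma.

\begin{corollary}\label{Crainbow}
Let $0<\tau,\eps\le1$. If a $3$-colouring of the edges of $K_n$ has at most
$\tau n^3$ rainbow triangles, then recolouring
$O(\tau^{1/2}\log^3(e/\tau)\,n^2)$ edges gives a $3$-colouring with none.
Hence, if at least $\eps n^2$ edges must be recoloured, the number of rainbow
triangles is $\gtrsim\eps^2n^3/\log^6(e/\eps)$. \qed
\end{corollary}

\section{Posets and comparability graphs}\label{Sposet}

We regard posets and graphs as sets of ordered pairs. For two such sets on the
same $n$ points, the \emph{cut distance} is
\[
\dcut(P,Q):=n^{-2}\max_{A,B}
\bigl|\,|P\cap(A\times B)|-|Q\cap(A\times B)|\,\bigr| .
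\]

\begin{theorem}\label{Tposet}
Let $P$ and $Q$ be posets on the same finite set with
$\dcut(\Psi(P),\Psi(Q))\le\eps$, where $0<\eps\le1$. Then there are posets $P'$
and $Q'$ on that set with $\Psi(P')=\Psi(Q')$ and
\[
\dcut(P,P')+\dcut(Q,Q')\lesssim\eps^{1/2}\log^4(e/\eps).
\]
\end{theorem}

\begin{proof}
Let $\prec$ be a linear extension of $Q$, and let $Q^*$ be $\Psi(P)$ oriented
according to $\prec$. We first note that
\begin{equation}\label{trunc}
\dcut(Q,Q^*)\lesssim\eps\gl(\eps).
\end{equation}
To see this, halve the linear order repeatedly, $\lceil\log_2(1/\eps)\rceil$
times. Only $O(\eps n^2)$ pairs are never separated. The pairs $x\prec y$
separated at a given level form a union of rectangles $A_k\times B_k$, with all
these sets disjoint. The indicator of this union is $\E f(x)g(y)$, where $f$ on
$A_k$ and $g$ on $B_k$ equal the same random sign, independently for different
$k$, and both vanish elsewhere. So each level contributes at most $4\eps$.

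Label $(x,y)$ by $0$ if $x$ and $y$ are incomparable in $P$. Otherwise label it
by the pair of signs giving its directions in $P$ and in $Q^*$. The involution
reverses the signs. The colour is $1$ if the signs agree, $2$ if they differ,
and $3$ for the label $0$.

A triple on which $Q^*$ is transitive is not bad. Indeed, consider a base $xx'$
and an apex $y$ joined to $x$ and $x'$ in colours other than $c(x,x')$. If
$c(x,x')=3$, then in each order $y$ is above both points or below both, so the
two labels agree. Suppose that $c(x,x')=1$, with $x<x'$ in both orders. If
$c(x,y)=2$, then $y<x<x'$ in one of the orders. If $c(x',y)=2$, then $x<x'<y$ in
one of them. In either case both pairs have colour $2$ and the same label.
Otherwise both labels are $0$. The case $c(x,x')=2$ follows by reversing $Q^*$.

The number of triples with $(x,y),(y,z)\in Q^*$ and $(x,z)\notin Q^*$ is at most
$3\dcut(Q,Q^*)n^3$, as we see by replacing $Q^*$ by $Q$ in one condition at a
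time. By \eqref{trunc} and Theorem~\ref{Tmain}, our labelling $\ell$ is
therefore within distance $O(\eps^{1/2}\gl(\eps)^4n^2)$ of a decomposable
labelling $\ell'$.

At each node of a decomposition tree of $\ell'$, choose independently a uniform
representative of each child, and define two orders on the children through
their representatives. If the missing colour is $2$, use $P$ for both. If it is
$1$, use $P$ and its reverse. If it is $3$, use a linear extension of $P$, and
$\prec$. In each case the two orders have the same comparability graph.
Substituting them into each other along the tree gives posets $P'$ and $Q'$ with
$\Psi(P')=\Psi(Q')$.

Let $x$ and $y$ lie in different children of a node, with representatives
$\bar x$ and $\bar y$. If $\ell$ and $\ell'$ agree on both $xy$ and
$\bar x\bar y$, then $P'$ agrees with $P$, and $Q'$ with $Q^*$, on the pair
$xy$. The expected number of other pairs is at most $2\dist(\ell,\ell')$.
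Together with \eqref{trunc}, this proves the theorem.
\end{proof}

\begin{example}\label{Esharp}
The exponents in Theorem~\ref{Tposet} and Corollary~\ref{Crainbow} are optimal.
Partition $n$ points into antichains $X,Y,Z,A,B$, where $|X|=|Y|=\delta n$ and
the other three have at least $n/4$ points each. Define
\[
P:\ X<Z,\ Y<Z,\ X<A,\ Y<B;\qquad Q:\ X<Z<Y,\ X<A,\ B<Y .
\]
The comparability graphs differ only between $X$ and $Y$, so their cut distance
is at most $2\delta^2$. Suppose that $\dcut(P,P')+\dcut(Q,Q')\le c\delta$ for a
small constant $c$. Choose random points $x,y,z,a,b$ from the five sets. Since
$P$ and $Q$ are constant between any two of the sets, with positive probability
$P'$ and $Q'$ agree with $P$ and $Q$ on all pairs of these points, except
perhaps $xy$. Then $x<z<y$ in $Q'$. But $x$ and $y$ are incomparable in $P'$,
since otherwise $x<b$ or $y<a$. So $\Psi(P')\ne\Psi(Q')$.

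Now colour a pair $1$, $2$ or $3$ according as $P$ and $Q$ order it in the same
way, order it in opposite ways, or do not both order it. Every rainbow triangle
meets both $X$ and $Y$, so there are at most $\delta^2n^3$ of them. After
recolouring $c\delta n^2$ edges, there are still points $x,y,z,a,b$ with all
colours unchanged, except perhaps that of $xy$. The colours from $(x,y)$ to
$z$, $a$ and $b$ are $(1,2)$, $(1,3)$ and $(3,2)$. So a rainbow triangle remains,
whatever the colour of $xy$.
\end{example}

\section{Relations to poset limits}\label{Slim}

We use the notation of \cite{J1,J2}. The poset limits form a compact space,
metrized by the unlabelled cut distance $\dlt$. Each is represented by a kernel
$W$ on $[0,1]$, where $W(x,y)$ is the probability that $x<y$ \cite{J1}. The map
$\Psi$ extends continuously to poset limits \cite[Lemma 6.1]{J2}, and so does
the map $\bPsi$ giving the complement of the comparability graph. The reflection
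of $\Pi$ is denoted by $\Pi^\dag$.

\begin{theorem}\label{Tlim}
Let $\Pi_1$ and $\Pi_2$ be poset limits.
\begin{enumerate}
\item[(i)] $\Psi(\Pi_1)=\Psi(\Pi_2)$ if and only if there are finite posets
$P_n\to\Pi_1$ and $Q_n\to\Pi_2$ with $\Psi(P_n)=\Psi(Q_n)$ for all $n$.
\item[(ii)] If $\dlt(\Psi(\Pi_1),\Psi(\Pi_2))\le\eps$, where $0<\eps\le1$, then
there are poset limits $\Pi_1'$ and $\Pi_2'$ with $\Psi(\Pi'_1)=\Psi(\Pi'_2)$
and $\dlt(\Pi_j,\Pi'_j)\lesssim\eps^{1/2}\log^4(e/\eps)$ for $j=1,2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take any finite $P_n\to\Pi_1$ and $Q_n\to\Pi_2$. The distance $\dlt$ between two
graphs is the infimum of $\dcut$ over balanced blow-ups placed on a common
vertex set \cite[Chapter 8]{Lov}. Replacing all points of a poset by antichains
of equal size does not move it in $\dlt$. So we may assume that $P_n$ and $Q_n$
have the same ground set, and that
\[
\dcut(\Psi(P_n),\Psi(Q_n))\to\dlt(\Psi(\Pi_1),\Psi(\Pi_2)).
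\]
Theorem~\ref{Tposet} gives posets $P_n'$ and $Q_n'$. If the limit above is $0$,
these are the sequences required in (i); the converse in (i) holds by
continuity. For (ii), take limits of $P_n'$ and $Q_n'$ along a subsequence.
\end{proof}

Given a kernel $W$, put $W_1(x,y):=W(x,y)$, $W_2(x,y):=W(y,x)$ and
$W_3:=1-W_1-W_2$. A measurable set $M$ is a \emph{module} of $W$ if for almost
every $y\notin M$ there is an $a$ with $W_a(\cdot,y)=1$ a.e.\ on $M$. We call it
\emph{essential} if $W$ has positive integral both on $M^2$ and on its
complement. The next theorem is a limit version of the classical condition for
unique transitive orientation; see \cite{Kelly}.

\begin{theorem}\label{Tunique}
If $\Pi$ is represented by a kernel $W$ on $[0,1]$ without essential modules,
then $\Psi^{-1}(\Psi(\Pi))=\{\Pi,\Pi^\dag\}$.
\end{theorem}

\begin{proof}
Suppose that $\Psi(\Pi')=\Psi(\Pi)$ with $\Pi'\notin\{\Pi,\Pi^\dag\}$. Take
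$P_n\to\Pi$ and $Q_n\to\Pi'$ from Theorem~\ref{Tlim}(i), and label their ground
set $V$ as in the proof of Theorem~\ref{Tposet}. There are no bad triples, so
the labelling is decomposable (let $\gf\to0$ in Theorem~\ref{Tmain}). We
normalize the numbers of points and pairs by $|V|$ and $|V|^2$. For some
$\eta>0$ and all large $n$, each of the colours $1$ and $2$ has density at
least $\eta$. Fix $\zeta>0$ with $3\zeta+\sqrt{2\zeta}<\eta$. Let $e(M)$ be the
normalized number of comparable pairs in $M$.

We claim that $P_n$ has a module $M_n$ with $\zeta\le e(M_n)\le e(V)-\zeta$.
Otherwise every module is \emph{small} ($e<\zeta$) or \emph{large}
($e>e(V)-\zeta$). Take a minimal large node of the decomposition tree. Each
child $M$ has $e(M)\le\min(\zeta,|M|^2)\le\sqrt\zeta\,|M|$. So both colours $1$
and $2$ occur between the children. Hence colour $3$ does not, and $P_n$ orders
the children linearly. Unions of initial children are modules. Let $I$ be the
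largest small such union, and $M$ the next child. The largest child $I_0$ in $I$
satisfies $|I\sm I_0|^2/2\le e(I)<\zeta$. So all but $3\zeta+\sqrt{2\zeta}$ of
the comparable pairs lie between $I_0$ and $M$, and these have a single colour.
This contradiction proves the claim.

Represent $P_n$ by step kernels on $[0,1]$ that converge to $W$ in cut norm.
Pass to a subsequence along which the indicators of $M_n$ converge weak-$*$ to a
function $f$. In the limit,
\[
\iint f(x)f(y)W(x,y)\ge\zeta,\qquad\iint\bigl(1-f(x)f(y)\bigr)W(x,y)\ge\zeta ,
\]
and, since $M_n$ is a module,
\[
\iiint f(x)f(x')\bigl(1-f(y)\bigr)W_a(x,y)W_b(x',y)=0,\qquad a\ne b .
\]
(First replace the step kernels by $W$, using the cut norm, and then use the
weak-$*$ convergence.) So for almost every $y$ with $f(y)<1$ there is an $a(y)$
with $W_{a(y)}(\cdot,y)=1$ a.e.\ on $\{f>0\}$. In particular, $M:=\{f=1\}$ is a
module. Two points cannot each be above the other, so $a(y)=3$ for almost every
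$y$ with $0<f(y)<1$. Hence $f(x)f(y)W(x,y)$ equals $W\mathbf 1_{M^2}$ a.e., and
$M$ is essential. This is a contradiction.
\end{proof}

A graph limit is \emph{connected} if there is no set of measure strictly between
$0$ and $1$ such that a representing graphon vanishes a.e.\ between that set and
its complement. The following is \cite[Conjecture 6.5]{J2}.

\begin{corollary}
For every connected unit interval graph limit $\Gamma$ there is a semiorder
limit $\Pi$ with $\bPsi^{-1}(\Gamma)=\{\Pi,\Pi^\dag\}$.
\end{corollary}

\begin{proof}
By \cite[Theorems 6.4 and 5.1]{J2}, $\Gamma=\bPsi(\Pi)$ for a semiorder limit
$\Pi$, and the posets $\mathbf2+\mathbf2$ and $\mathbf3+\mathbf1$ have induced
density $0$ in $\Pi$. Let $W$ represent $\Pi$, so that $W_3$ represents
$\Gamma$. Let $M$ be a module with $\int_{M^2}W>0$. Divide its complement into
the set $I$ of points incomparable to $M$ and the set $J$ of points above or
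below $M$. The absence of $\mathbf3+\mathbf1$ gives $W_3=0$ a.e.\ on
$I\times J$. The same holds on $M\times J$, so $J$ is null, by connectedness.
The absence of $\mathbf2+\mathbf2$ gives $W=0$ a.e.\ on $I^2$. Thus $M$ is not
essential, and Theorem~\ref{Tunique} applies.
\end{proof}

Our bounds determine the exponents, but not the exact orders of magnitude.

\begin{problem}
Which logarithmic factors, if any, are needed in Corollary~\ref{Crainbow} and
Theorem~\ref{Tposet}?
\end{problem}

\end{document}
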